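\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=\roman*)}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bch}{bch}
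\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Twisted traces, and cyclic insertion]{Twisted traces of iterated integrals, \\ and cyclic insertion beyond multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charlton proved that the sum of a motivic iterated integral over all permutations of its alternating blocks is a rational multiple of a single zeta value. His cyclic insertion conjecture, proved by Hirose and Sato, evaluates the sum over cyclic permutations exactly.

We show that cyclic insertion is an equality between twisted traces of monodromy, and extend these theorems in two ways. First, we prove a cyclic insertion identity at roots of unity of every order. Second, we prove cyclic insertion for every group-like series which satisfies duality and the first Kashiwara--Vergne equation. When $\zeta(2)\neq0$, these two conditions are also necessary. In particular, cyclic insertion follows from duality together with either the hexagon relation or the double shuffle relations. Finally, we count the parameters which cyclic insertion leaves free, and show that a regularised form of Hoffman's relation closes the gap to the motivic relations up to weight~29.
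\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Earlier work on symmetric and cyclic insertion}

Write $I(a_0;a_1,\dots,a_N;a_{N+1})$ for the shuffle regularised iterated integral of the forms $dt/(t-a_1),\dots,dt/(t-a_N)$ from $a_0$ to $a_{N+1}$. Our convention for multiple zeta values (MZV's) is
\[
\zeta(k_1,\dots,k_d)=\sum_{0<n_1<\dots<n_d}\frac1{n_1^{k_1}\cdots n_d^{k_d}}=(-1)^dI(0;1,\{0\}^{k_1-1},\dots,1,\{0\}^{k_d-1};1)\,.
\]
Following Charlton \cite{Cha}, cut the binary word $0a_1\cdots a_N1$ between every two equal neighbours. If the resulting alternating blocks have lengths $\ell_1,\dots,\ell_n$, we put
\[
I_\bl(\ell_1,\dots,\ell_n)\coloneqq I(0;a_1,\dots,a_N;1)\,.
\]
A list of positive integers arises in this way exactly when an odd number of its entries are even. Such a list is called a \emph{non-trivial block decomposition}, of weight $N=\sum_i\ell_i-2$. Note that $I_\bl(2)=1$.

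The main theorem of \cite{Cha} concerns sums over reflectively closed sets of block decompositions. These sets are the unions of orbits under permutation of the lengths, so the theorem can be stated as follows. The superscript $\mot$ denotes motivic values.

\begin{Thm}[Charlton, Section 5 in \cite{Cha}]\label{thm:charlton}
For every non-trivial block decomposition of weight $N\geq2$,
\[
\sum_{\tau\in S_n}I^\mot_\bl(\ell_{\tau(1)},\dots,\ell_{\tau(n)})\in\Q\,\zeta^\mot(N)\,.
\]
\end{Thm}

Generalising a conjecture of Borwein, Bradley, Broadhurst and Lison\v{e}k \cite{BBBL}, Charlton also proposed an exact formula for the cyclic sums \cite[Conjecture 6.3]{Cha}. With $\mu=2\pi i$, and with indices read modulo $n$, it is the \emph{cyclic insertion identity}
\begin{equation}\label{eq:CI}\tag{CI}
\sum_{j=1}^{n}\ \sum_{\substack{k\geq0\\ \ell_{j+1}=\dots=\ell_{j+2k}=1}}\frac{2\mu^{2k}}{(2k+2)!}\,I_\bl(\ell_{j+2k+1},\dots,\ell_{j+n})=
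\begin{cases}\dfrac{(\mu/2)^N}{(N+1)!}&\text{if $N$ is even,}\\[1.5ex]0&\text{if $N$ is odd.}\end{cases}
\end{equation}
Only $k=0$ occurs, unless two cyclically adjacent lengths both equal $1$.

Keilthy \cite{Kei} proved cyclic insertion modulo products and terms with fewer blocks. The strongest known result is the block shuffle identity of Hirose and Sato \cite{HS22}, which implies the following.

\begin{Thm}[Hirose--Sato \cite{HS22}]\label{thm:HS}
Motivic MZV's satisfy \eqref{eq:CI}, with $\mu^2=-24\zeta^\mot(2)$.
\end{Thm}

Their proof lifts the block shuffle product to hyperlogarithms and uses confluence relations. This leaves three questions. Is \eqref{eq:CI} tied to the alphabet $\{0,1\}$? Which properties of MZV's does it need? And, as in the last section of \cite{Cha}, how far is it from giving all relations?

\subsection{Main results, and plan of the paper}

After some background in Section~\ref{sec:background}, we show in Section~\ref{sec:twisted} that all of the identities \eqref{eq:CI} together form one equality of \emph{twisted traces}. Our results come from this reformulation.

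\subsubsection*{Roots of unity}
Let $m\geq2$ and $q=e^{2\pi i/m}$. Let $S\subset\C^\times$ be a finite set with $qS=S$, in which points of equal absolute value lie in the same orbit under $q$. The basic case is the set of $m$-th roots of unity. Fix $\rho>0$, and give each $a\in S$ the tangential base point $-\rho a$. Integrals from $a$ to $qa$ are taken along the path $\gamma_a$ which runs anticlockwise through the angle $2\pi/m$, just inside the circle $|t|=|a|$. In Section~\ref{sec:roots} we prove the following.

\begin{Thm}[Cyclic insertion at roots of unity]\label{thm:roots}
Let $M\geq1$, and let $(a_j)_{j\in\ZZ}$ be a sequence in $S\cup\{0\}$, not identically zero, with $a_{j+M}=qa_j$. Then
\[
\sum_{\substack{1\leq j\leq M\\a_j\neq0}}\ \sum_{\substack{k\geq0\\a_{j-k}=\dots=a_j}}\frac{(2\pi i)^k}{(k+1)!}\,I(a_j;a_{j+1},\dots,a_{j+M-k-1};qa_j)=\frac{(2\pi i/m)^{M-1}}{(M-1)!}\,.
\]
\end{Thm}

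The identity \eqref{eq:CI} for real MZV's is the imaginary part of the case $m=2$, $a_j=\pm1$. For sequences without repeated neighbours, Proposition~\ref{prop:anyq} allows any $q\in\C^\times$.

\subsubsection*{The exact hypotheses for cyclic insertion}
Let $R$ be a commutative $\Q$-algebra. Let $\sigma$ be the automorphism of $R\nc{e_0,e_1}$ which swaps $e_0$ and $e_1$, and put $Z=e_0+e_1$. The series
\[
\bch_\mu(a,b)=\mu^{-1}\log(e^{\mu a}e^{\mu b})=a+b+\tfrac\mu2[a,b]+\cdots
\]
has coefficients in $\Q[\mu]$, so it makes sense for every $\mu\in R$.

\begin{Def}\label{def:system}
A \emph{system} over $R$ is a pair $(\mu,\Phi)$, where $\mu\in R$ and $\Phi\in R\nc{e_0,e_1}$ is group-like with no terms of degree $1$. We write $I(0;a_1,\dots,a_N;1)$ for the coefficient of $e_{a_1}\cdots e_{a_N}$ in $\Phi$, and define $I_\bl$ and $\zeta$ from these as above. The system is
\begin{itemize}
\item \emph{self-dual} if $\sigma(\Phi)=\Phi^{-1}$, and
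\item \emph{special} if $\Lambda\coloneqq\bch_\mu(e_0,\Phi e_1\Phi^{-1})$ equals $hZh^{-1}$ for some group-like $h$.
\end{itemize}
We say that it \emph{satisfies cyclic insertion} if \eqref{eq:CI} holds for all non-trivial block decompositions.
\end{Def}

So a system is a solution of the shuffle relations, and self-duality is the usual duality relation. Being special is the first Kashiwara--Vergne equation \cite{AT}, up to conjugation. For MZV's it says that the loops around $0$ and $1$ compose to a large circle. Our main theorem, proved in Sections~\ref{sec:direct} and~\ref{sec:converse}, is the following.

\begin{Thm}\label{thm:main}
Let $(\mu,\Phi)$ be a system over $R$.
\begin{enumerate}
\item If it is self-dual and special, then it satisfies cyclic insertion.
\item Suppose that $R$ is reduced and that $\mu$ is not a zero divisor. If the system satisfies cyclic insertion, then it is self-dual and special.
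\end{enumerate}
\end{Thm}

Part ii) fails for $\mu=0$ (Remark~\ref{rem:muzero}). Part i) needs neither the motivic coaction nor the pentagon relation, and it applies to systems for which the block shuffle identity is false (Remark~\ref{rem:noblock}). It gives the following form of Theorem~\ref{thm:charlton}, in which the $B_{2k}$ are the Bernoulli numbers.

\begin{Cor}[Symmetric insertion]\label{cor:sym}
Let $(\ell_1,\dots,\ell_n)$ be non-trivial of weight $N$, with exactly $r$ entries equal to $1$. In every self-dual special system,
\[
\sum_{\tau\in S_n}I_\bl(\ell_{\tau(1)},\dots,\ell_{\tau(n)})=\Big(\frac\mu2\Big)^{N}\sum_{0\leq2k\leq r}\binom r{2k}(1-2k)\,4^kB_{2k}\,\frac{(n-2k-1)!}{(N-2k+1)!}
\]
if $N$ is even. The sum vanishes if $N$ is odd.
\end{Cor}

\begin{Cor}\label{cor:dmr}
A self-dual system satisfies cyclic insertion in each of the following cases:
\begin{enumerate}
\item it satisfies the hexagon relation, and $\mu$ is not a zero divisor;
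\item it satisfies the regularised double shuffle relations, and $\mu^2=-24\zeta(2)$.
\end{enumerate}
Moreover, the regularised double shuffle relations imply cyclic insertion if and only if they imply duality.
\end{Cor}

\subsubsection*{The gap to the motivic relations}
Let $\ff_N$ be the degree $N$ part of the free Lie algebra on $e_0,e_1$, and let $\ff_N^\sigma$ be its subspace of $\sigma$-invariants. Let $g_N$ be the dimension in weight $N$ of the free Lie algebra with one generator in each of the weights $3,5,7,\dots$. Write $\krv_N$ for the weight $N$ part of the Kashiwara--Vergne Lie algebra, whose definition we recall in Section~\ref{sec:rank}. We also need the \emph{splitting relation}
\begin{equation}\label{eq:split}
\begin{aligned}
&\sum_{i=1}^n\ \sum_{\substack{a,b\geq1\\a+b=\ell_i+1}}I_\bl(\ell_1,\dots,\ell_{i-1},a,b,\ell_{i+1},\dots,\ell_n)\\
&\qquad=\sum_{\substack{k\geq1\\\ell_1=\dots=\ell_k=1}}(-1)^{k+1}\zeta(k+1)\,I_\bl(\ell_{k+1},\dots,\ell_n)\\
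&\qquad\qquad+\sum_{\substack{k\geq1\\\ell_{n-k+1}=\dots=\ell_n=1}}\zeta(k+1)\,I_\bl(\ell_1,\dots,\ell_{n-k})\,,
\end{aligned}
\end{equation}
for non-trivial $(\ell_1,\dots,\ell_n)$. This is a regularised form of Hoffman's relation \cite{Hof}, and motivic MZV's are known to satisfy it (Lemma~\ref{lem:split}).

\begin{Thm}\label{thm:rank}
Let $K$ be a field of characteristic $0$, and fix $\mu\in K^\times$. Call $\Phi$ a \emph{solution} if $(\mu,\Phi)$ is a system over $K$ which satisfies cyclic insertion.
\begin{enumerate}
\item Let $\Phi$ be a solution, and let $N\geq2$. As $\Phi'$ runs over the solutions which agree with $\Phi$ in weights $<N$, the weight $N$ part of $\Phi'-\Phi$ runs over a vector space of dimension
\[
s_N=\dim\ff_N-\dim\ff_{N+1}^\sigma=\frac{2^N}{N(N+1)}+O(2^{N/2})\,.
\]
\item Suppose that $\dim\krv_N=g_N$ for $2\leq N\leq N_0$. Then a solution which satisfies \eqref{eq:split} satisfies every relation of weight $\leq N_0$ among motivic MZV's.
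\end{enumerate}
\end{Thm}

The hypothesis in ii) holds for $N_0=29$, by a computer calculation of Naef and Willwacher \cite{NW}. For general $N_0$ it is a conjecture.

\subsubsection*{Related work}
Twisted traces of monodromy appear, as iterated integrals on $g$-loops, in recent work of Hirose and Sato \cite{HS26}. There they are correction terms in a generalised cyclic sum formula. The conjugacy criterion in Lemma~\ref{lem:conj} is due to Alekseev, Kawazumi, Kuno and Naef \cite{AKKN}. Corollary~\ref{cor:dmr} ii) uses a theorem of Enriquez and Furusho \cite{EF}, who call special series inertia-preserving. Kawamura and Maesaka \cite{KM} describe the same condition by multitangent functions, and describe the Kashiwara--Vergne equations by a part of the double shuffle relations. In terms of generating series, \eqref{eq:split} is the reduced coaction equation of \cite{ANR}. Its link with the divergence, which we use in Lemma~\ref{lem:div}, comes from the work of Kuno \cite{Kun} and of Howarth and Ren \cite{HR}.

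\medskip
Two examples show the kind of identity that we obtain.

\begin{Eg}
Suppose that $\omega^m=1$ and $\omega^M=q$, and take $a_j=\omega^j$ in Theorem~\ref{thm:roots}. Only $k=0$ occurs, and the $M$ terms are equal by rotation. Hence
\[
I(1;\omega,\omega^2,\dots,\omega^{M-1};q)=\frac{(2\pi i/m)^{M-1}}{M!}\,.
\]
For $m=2$ this is $\zeta(\{2\}^k)=\pi^{2k}/(2k+1)!$.
\end{Eg}

\begin{Eg}
Take $2p+1$ blocks of length $2b+2$, and compare \eqref{eq:CI} with the case of a single block of the same weight $N$. By Corollary~\ref{cor:dmr}, the evaluation
\[
\zeta(\{\{2\}^b,1,\{2\}^b,3\}^p,\{2\}^b)=\frac1{2p+1}\,\zeta(\{2\}^{N/2})
\]
is an algebraic consequence of duality and the regularised double shuffle relations.
\end{Eg}

\section{Background on traces and conjugacy}\label{sec:background}

Let $\A=R\nc{e_0,e_1}$, with the coproduct $\Delta$ for which $e_0$ and $e_1$ are primitive. The group-like series are the exponentials of Lie series. We write $\langle f,w\rangle$ for the coefficient of the word $w$ in $f$. Let $\tr$ be the projection of $\A$ to its quotient by the closed span of the commutators $ab-ba$. In each degree this quotient is the free $R$-module on the cyclic words.

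Put $D=e_0-e_1$, so that $\A=R\nc{Z,D}$. We identify polynomials of degree $r$ in $D$ with commutative polynomials, by
\begin{equation}\label{eq:poly}
Z^{k_0}DZ^{k_1}\cdots DZ^{k_r}\longleftrightarrow x_0^{k_0}x_1^{k_1}\cdots x_r^{k_r}\,.
\end{equation}
Then $\ad Z$ is multiplication by $x_0-x_r$. In particular, the centraliser of $Z$ in $\A$ is $R[[Z]]$.

\begin{Lem}\label{lem:bracket}
Let $W$ be a homogeneous Lie polynomial of degree $\geq2$. If $\tr(Z^jW)=0$ for all $j\geq0$, then $W=[Z,V]$ for a homogeneous Lie polynomial $V$.
\end{Lem}

\begin{proof}
We may assume that $W$ has a fixed degree $r\geq1$ in $D$. Let $w(x_0,\dots,x_r)$ be the corresponding polynomial. Reading indices modulo $r$, the hypothesis says that
\[
\sum_{i=0}^{r-1}x_i^j\,w(x_i,x_{i+1},\dots,x_{i+r})=0\qquad\text{for all $j\geq0$.}
\]
The Vandermonde determinant is not a zero divisor in $R[x_0,\dots,x_{r-1}]$, so $w(x_0,\dots,x_{r-1},x_0)=0$. Thus $x_0-x_r$ divides $w$, which means that $W=[Z,V]$ with $V\in\A$. The Poincar\'e--Birkhoff--Witt decomposition of $\A$ into symmetric powers of the free Lie algebra is stable under $\ad Z$. So we may replace $V$ by its Lie component.
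\end{proof}

\begin{Lem}[\cite{AKKN}]\label{lem:conj}
A system is special if and only if $\tr\Lambda^j=\tr Z^j$ for all $j\geq1$.
\end{Lem}

\begin{proof}
The condition is clearly necessary. Suppose that it holds, and write $\Lambda=Z+W+\cdots$, where $W$ has degree $d\geq2$ and the dots have higher degree. The part of $\tr(\Lambda^{j+1}-Z^{j+1})$ of degree $d+j$ is $(j+1)\tr(Z^jW)$. By Lemma~\ref{lem:bracket}, $W=[Z,V]$ with $V$ a Lie polynomial of degree $d-1$. Then $e^V\Lambda e^{-V}$ agrees with $Z$ up to and including degree $d$. We repeat this step, and the product of the conjugating factors converges.
\end{proof}

\section{Twisted traces, and the block decomposition}\label{sec:twisted}

\begin{Def}[Twisted trace]
Let $\sigma$ be an automorphism of a ring of non-commutative power series which permutes the finitely many variables. The \emph{twisted trace} $\tr_\sigma$ is the projection to the quotient by the closed span of all elements $ab-b\sigma(a)$.
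\end{Def}

It is enough to impose these relations when $a$ is a letter. So in each degree the quotient is free on the orbits of words under the \emph{twisted rotation} $ew\mapsto w\sigma(e)$, where $e$ is the first letter. For invertible $h$ we have
\begin{equation}\label{eq:twconj}
\tr_\sigma\big(hf\sigma(h)^{-1}\big)=\tr_\sigma f\,.
\end{equation}

We return to $\A$, with $\sigma$ the swap, and put
\[
\chi_\mu(x)=\sum_{k\geq0}\frac{2\mu^{2k}}{(2k+2)!}\,x^{2k+2}\,,\qquad\text{so that}\qquad\mu^2\chi_\mu(x)=e^{\mu x}+e^{-\mu x}-2\,.
\]

\begin{Prop}\label{prop:trace}
A system satisfies cyclic insertion if and only if
\begin{equation}\label{eq:trace}
\tr_\sigma\big(\chi_\mu(e_0)\,\Phi\big)=\tr_\sigma\chi_\mu(Z/2)\,.
\end{equation}
\end{Prop}

\begin{proof}
Both sides vanish in degrees $0$ and $1$, so let $M=N+2\geq2$. An orbit of words of length $M$ consists of the windows $e_{a_{i+1}}\cdots e_{a_{i+M}}$ of a binary sequence $(a_i)_{i\in\ZZ}$ with $a_{i+M}=1-a_i$. The sum
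\[
\lambda(f)=\sum_{i\bmod 2M}\langle f,e_{a_{i+1}}\cdots e_{a_{i+M}}\rangle
\]
is a positive integer multiple of the coefficient of this orbit in $\tr_\sigma f$. We apply $\lambda$ to \eqref{eq:trace}.

Since $\lambda(Z^M)=2M$, the right hand side gives $0$ for odd $N$. For even $N$ it gives
\[
2M\cdot\frac{2\mu^N}{2^M\,M!}=\frac{(\mu/2)^N}{(N+1)!}\,.
\]

On the left we use $\tr_\sigma(e_0^{2k+2}\Phi)=\tr_\sigma(e_0^{2k+1}\Phi e_1)$. Now only windows which begin with $0$ and end with $1$ contribute. As $a_{i+M}=1-a_i$, these are the windows with $a_i=a_{i+1}=0$. If the sequence is alternating, then there are none and $M$ is odd, so both sides give $0$.

Otherwise, cut the sequence between all equal neighbours. The cuts are invariant under the shift by $M$, so the block lengths repeat a list $(\ell_1,\dots,\ell_n)$ with sum $M$. Of two cuts at distance $M$, exactly one lies between two zeros. The contributing windows therefore have the block decompositions $(\ell_{j+1},\dots,\ell_{j+n})$, once for each $j$ modulo $n$. The coefficient of such a window in $e_0^{2k+1}\Phi e_1$ is $I_\bl(\ell_{j+2k+1},\dots,\ell_{j+n})$ if its first $2k$ blocks have length $1$, and is $0$ otherwise. So we obtain the left hand side of \eqref{eq:CI}. Every non-trivial block decomposition occurs, since we can take its word as one window.
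\end{proof}

\section{Cyclic insertion at roots of unity}\label{sec:roots}

In this section the variables are $e_b$ for $b\in S\cup\{0\}$, the twist is $\sigma(e_b)=e_{qb}$, and $\mu=2\pi i$. For a path $\gamma$ in $\C^\times\setminus S$, possibly with tangential end points, let $F_\gamma$ be the generating series of the iterated integrals along $\gamma$. We use three standard properties \cite{Del}:
\begin{itemize}
\item $F_{\gamma\gamma'}=F_\gamma F_{\gamma'}$, where $\gamma$ is traversed first, and $F_\gamma$ depends only on the homotopy class of $\gamma$;
\item $F_{q\gamma}=\sigma(F_\gamma)$;
\item the small anticlockwise loop at the tangential base point at $a$ has series $e^{\mu e_a}$.
\end{itemize}

\begin{Lem}\label{lem:annuli}
Let $S'\subset S$ contain one point of each orbit. Then
\[
\sum_{a\in S'}\tr_\sigma\big((e^{\mu e_a}-1)F_{\gamma_a}\big)=\tr_\sigma\exp\Big(\frac\mu m\sum_{b\in S\cup\{0\}}e_b\Big)-\tr_\sigma\exp\Big(\frac\mu m\,e_0\Big)\,.
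\]
\end{Lem}

\begin{proof}
Suppose that the circle $|t|=|z|$ avoids $S$. Let $\alpha_z$ be its anticlockwise arc from $z$ to $qz$, and put $T(z)=\tr_\sigma F_{\alpha_z}$. By \eqref{eq:twconj}, we may replace $\alpha_z$ in this definition by $\beta\alpha_z(q\beta)^{-1}$, for any path $\beta$ which ends at $z$. Hence $T$ is constant on each annulus centred at $0$ which avoids $S$.

As $z\to0$, the forms $dt/(t-b)$ with $b\neq0$ tend to zero along $\alpha_z$. As $z\to\infty$, they tend to $dt/t$. So the right hand side of the lemma is the outermost value of $T$ minus the innermost value. It remains to find the jump of $T$ across the circle through $a\in S'$.

For $z=(1-\varepsilon)a$, let $\beta$ run radially from the base point at $a$ to $z$. Then $\beta\alpha_z(q\beta)^{-1}$ is $\gamma_a$, so $T(z)=\tr_\sigma F_{\gamma_a}$. For $z=(1+\varepsilon)a$, let $\beta$ reach $z$ by an anticlockwise half turn around $a$. Then $(q\beta)^{-1}$ crosses the circle on the open arc from $a$ to $qa$. This arc contains no point of $S$, so the crossing can be slid back towards $a$. Thus $\beta\alpha_z(q\beta)^{-1}$ is homotopic to a full anticlockwise turn around $a$ followed by $\gamma_a$. This gives $T(z)=\tr_\sigma(e^{\mu e_a}F_{\gamma_a})$. Adding up the jumps proves the lemma.
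\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
The functional $\lambda(f)=\sum_{j\bmod mM}\langle f,e_{a_{j+1}}\cdots e_{a_{j+M}}\rangle$ is invariant under twisted rotation, so we can apply it to Lemma~\ref{lem:annuli}. No window consists only of zeros. The right hand side therefore gives
\[
mM\cdot\frac{(\mu/m)^M}{M!}=\mu\cdot\frac{(\mu/m)^{M-1}}{(M-1)!}\,.
\]
The left hand side gives
\[
\sum_{\substack{j\bmod mM\\a_j\in S'}}\ \sum_{\substack{k\geq0\\a_{j-k}=\dots=a_j}}\frac{\mu^{k+1}}{(k+1)!}\,I(a_j;a_{j+1},\dots,a_{j+M-k-1};qa_j)\,.
\]
Here $k<M$ automatically, because $a_{j-M}\neq a_j$. Each class $j$ modulo $M$ with $a_j\neq0$ has exactly one lift modulo $mM$ with $a_j\in S'$. By rotation, the integral does not depend on the lift. Dividing by $\mu$ gives the theorem.
\end{proof}

\begin{Rem}
Take $m=2$, $S=\{\pm1\}$, $\rho=2$ and all $a_j\neq0$. The map $t\mapsto(1-t)/2$ turns the integrals into the usual regularised integrals between $0$ and $1$, which are real. The imaginary part of the identity then consists of the terms with $k$ odd. In such a term a block begins at $a_j$, and the $k-1$ blocks before it have length $1$ and are omitted from the integral. Dividing the imaginary part by $\pi$ gives \eqref{eq:CI} in weight $M-2$.
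\end{Rem}

When all of the integrals converge, the multiplier $q$ can be arbitrary. We then obtain a functional equation for multiple polylogarithms.

\begin{Prop}\label{prop:anyq}
Let $L\in\C^\times$ and $q=e^L$. Let $(a_j)$ be a complex sequence, not identically zero, with $a_{j+M}=qa_j$. Whenever $a_j\neq0$, assume that $a_{j+1}\neq a_j$, and that the spiral $e^{tL}a_j$, $0<t<1$, avoids $a_{j+1},\dots,a_{j+M-1}$. Then, integrating along these spirals,
\[
\sum_{\substack{1\leq j\leq M\\a_j\neq0}}I(a_j;a_{j+1},\dots,a_{j+M-1};qa_j)=\frac{L^{M-1}}{(M-1)!}\,.
\]
\end{Prop}

\begin{proof}
Consider the increasing real sequences $(t_i)$ with $t_{i+M}=t_i+1$, up to a common translation. They form a simplex of volume $1/(M-1)!$. For any $j$, the differences $t_i-t_j$ with $j<i<j+M$ are coordinates on it, and they give the same measure. The numbers $b_i=e^{-t_iL}a_i$ depend only on $i$ modulo $M$, and the non-zero ones among $b_1,\dots,b_M$ are distinct by hypothesis. Substituting $e^{(t_i-t_j)L}a_j$ for the variable of the form with pole $a_i$, we find
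\[
I(a_j;a_{j+1},\dots,a_{j+M-1};qa_j)=L^{M-1}\int\prod_{j<i<j+M}\frac{b_j}{b_j-b_i}\,.
\]
The integral converges absolutely, since $a_{j+1}\neq a_j$ and $a_{j+M-1}\neq qa_j$. The integrand is the residue at $b_j$ of $z^{M-1}/\prod_{i=1}^M(z-b_i)$. This function has no pole at $0$, and its finite residues add up to $1$.
\end{proof}

\section{Identities in self-dual special systems}\label{sec:direct}

For a general system there are no paths to deform. We use the following normal form in their place.

\begin{Lem}\label{lem:normal}
Let $X\in\A$ be a Lie series, and let $\mu\in R$. There is a $\sigma$-invariant Lie series $\kappa$ such that $2\kappa$ is conjugate to $\bch_\mu(X,\sigma X)$ by a group-like series, and
\[
\tr_\sigma\chi_\mu(X)=\tr_\sigma\chi_\mu(\kappa)\,.
\]
\end{Lem}

\begin{proof}
The substitution $e_0\mapsto X$, $e_1\mapsto\sigma X$ commutes with $\sigma$. So it suffices to treat $X=e_0$ over the polynomial ring $R=\Q[\mu]$.

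First work over $\Q$. Suppose that $g$ is group-like, and let $y$ be the lowest homogeneous component of the $\sigma$-anti-invariant part of $\log g$. Then
\[
e^{-y/2}\,g\,\sigma(e^{-y/2})^{-1}=e^{-y/2}\,g\,e^{-y/2}\,,
\]
and the anti-invariant part of the logarithm of this series begins in a higher degree. Starting from $g=e^{e_0}$ and iterating, we obtain a group-like $h$ and an invariant Lie series $\kappa_1$ with $e^{e_0}=he^{\kappa_1}\sigma(h)^{-1}$.

Now replace each $e_i$ by $\mu e_i$, keep the name $h$, and put $\kappa=\mu^{-1}\kappa_1(\mu e_0,\mu e_1)$. This series has coefficients in $\Q[\mu]$, and
\[
e^{\mu e_0}=he^{\mu\kappa}\sigma(h)^{-1}\,,\qquad e^{-\mu e_0}=\sigma(h)e^{-\mu\kappa}h^{-1}\,,\qquad e^{\mu e_0}e^{\mu e_1}=he^{2\mu\kappa}h^{-1}\,.
\]
The third equation gives $\bch_\mu(e_0,e_1)=2h\kappa h^{-1}$. By \eqref{eq:twconj}, the first two give $\tr_\sigma e^{\pm\mu e_0}=\tr_\sigma e^{\pm\mu\kappa}$. Hence $\mu^2\tr_\sigma\chi_\mu(e_0)=\mu^2\tr_\sigma\chi_\mu(\kappa)$, and over $\Q[\mu]$ we can cancel $\mu^2$.
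\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
Let $p=\exp(\frac12\log\Phi)$ and $X=p^{-1}e_0p$. Self-duality gives $\sigma(p)=p^{-1}$. Therefore
\[
\tr_\sigma\chi_\mu(X)=\tr_\sigma\big(\chi_\mu(e_0)\,p\,\sigma(p^{-1})\big)=\tr_\sigma\big(\chi_\mu(e_0)\Phi\big)
\qquad\text{and}\qquad
\bch_\mu(X,\sigma X)=p^{-1}\Lambda p\,.
\]
Take $\kappa$ from Lemma~\ref{lem:normal}. Since the system is special, $2\kappa=hZh^{-1}$ for some group-like $h$.

Both $\kappa$ and $Z$ are $\sigma$-invariant, so $v=h^{-1}\sigma(h)$ commutes with $Z$. Hence $v\in R[[Z]]$, and $\sigma(v)=v$. But the definition of $v$ gives $\sigma(v)=v^{-1}$. As $v$ has constant term $1$, it follows that $v=1$, that is, $\sigma(h)=h$. Now \eqref{eq:twconj} shows that
\[
\tr_\sigma\big(\chi_\mu(e_0)\Phi\big)=\tr_\sigma\chi_\mu(\kappa)=\tr_\sigma\big(h\,\chi_\mu(Z/2)\,\sigma(h)^{-1}\big)=\tr_\sigma\chi_\mu(Z/2)\,.
\]
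By Proposition~\ref{prop:trace}, this is cyclic insertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Let $Y_k$ be the sum over all permutations for the list obtained by deleting $2k$ of the entries $1$. Add up \eqref{eq:CI} over all $n!$ orderings of the lengths, and divide by $n\cdot r!$. For even $N$ this gives
\[
\sum_{0\leq2k\leq r}\frac{2\mu^{2k}}{(2k+2)!}\cdot\frac{Y_k}{(r-2k)!}=\frac{(n-1)!}{r!}\cdot\frac{(\mu/2)^N}{(N+1)!}\,.
\]
For odd $N$ the right hand side is $0$. The same equation holds for each shortened list, with $n$, $r$ and $N$ all reduced by the number of deleted entries. We solve this triangular system for $Y_0$ by means of
\[
\bigg(\sum_{k\geq0}\frac{2x^{2k}}{(2k+2)!}\bigg)^{-1}=\Big(\frac{x/2}{\sinh(x/2)}\Big)^2=\sum_{k\geq0}(1-2k)B_{2k}\frac{x^{2k}}{(2k)!}\,,
\]
and obtain the stated formula.
\end{proof}

\section{The converse to cyclic insertion}\label{sec:converse}

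The idea is that the twisted trace of a group-like series $g$ determines the ordinary traces of all powers of $g\sigma(g)$.

\begin{Lem}\label{lem:powers}
Let $g$ and $g'$ be group-like, with $\tr_\sigma g=\tr_\sigma g'$. Put $U=\log(g\sigma(g))$ and $U'=\log(g'\sigma(g'))$. Then $\tr U^j=\tr U'^j$ for all $j\geq1$.
\end{Lem}

\begin{proof}
Fix $k\geq1$, and write $\sum f_1\otimes\dots\otimes f_{2k}$ for the iterated coproduct of $f\in\A$. Define an $R$-linear, degree preserving map by
\[
\Psi(f)=\sum f_1\,\sigma(f_2)\,f_3\,\sigma(f_4)\cdots f_{2k-1}\,\sigma(f_{2k})\,.
\]
Let $e$ be a letter. Then $\Psi(ef)$ is obtained by inserting $\sigma^{i-1}(e)$ before the $i$-th factor, and summing over $i$. Similarly $\Psi(f\sigma(e))$ is obtained by inserting $\sigma^i(e)$ after the $i$-th factor. The difference telescopes, and
\[
\Psi(ef-f\sigma(e))=e\Psi(f)-\Psi(f)e\,.
\]
So $\tr\Psi(f)$ depends only on $\tr_\sigma f$. Since $\Psi(g)=(g\sigma(g))^k$, we get $\tr e^{kU}=\tr e^{kU'}$ for every $k\geq1$. In each degree both sides are polynomials in $k$, and we compare coefficients.
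\end{proof}

\begin{Lem}\label{lem:nil}
Let $R$ be reduced, and let $U\in\A$ have no constant term. If $\tr U^j=0$ for all $j\geq1$, then $U=0$.
\end{Lem}

\begin{proof}
Suppose that $w$ is a shortest word which occurs in $U$. Let $c_1,\dots,c_d$ be the coefficients in $U$ of the distinct rotations of $w$. The rotations of $w^j$ are the $j$-th powers of the rotations of $w$. So the cyclic word $w^j$ has coefficient $c_1^j+\dots+c_d^j$ in $\tr U^j$. All of these power sums vanish, and Newton's identities give $\prod_i(x-c_i)=x^d$. Thus each $c_i$ is nilpotent, and hence zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
Put
\[
T_\pm=\tr_\sigma\big(e^{\pm\mu e_0}\Phi-e^{\pm\mu Z/2}\big)\,,\qquad T_0=\tr_\sigma(\Phi-1)\,.
\]
Multiplying \eqref{eq:trace} by $\mu^2$ gives $T_++T_--2T_0=0$. Let $\partial$ be the derivation of $\A$ with $\partial e_0=\partial e_1=1$. It commutes with $\sigma$, so it acts on twisted traces. It kills all Lie polynomials of degree $\geq2$, so $\partial\Phi=0$. Hence $\partial T_\pm=\pm\mu T_\pm$ and $\partial T_0=0$. Applying $\partial$ once and twice, we find $\mu(T_+-T_-)=0$ and $\mu^2(T_++T_-)=0$. As $\mu$ is not a zero divisor,
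\[
T_+=T_-=T_0=0\,.
\]

Apply Lemma~\ref{lem:powers} to $g=\Phi$ and $g'=1$. Together with Lemma~\ref{lem:nil}, it shows that $\Phi\sigma(\Phi)=1$. So the system is self-dual.

Now apply Lemma~\ref{lem:powers} to $g=e^{\mu e_0}\Phi$ and $g'=e^{\mu Z/2}$. By self-duality, $g\sigma(g)=e^{\mu e_0}\Phi e^{\mu e_1}\Phi^{-1}=e^{\mu\Lambda}$. Therefore $\mu^j\tr\Lambda^j=\mu^j\tr Z^j$ for all $j$. We cancel $\mu^j$, and Lemma~\ref{lem:conj} shows that the system is special.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dmr}]
Put $e_\infty=-Z$. With our order of letters, Drinfeld's hexagon relation \cite{Dri} reads
\[
e^{\mu e_0/2}\,\Phi(e_0,e_1)\,e^{\mu e_1/2}\,\Phi(e_1,e_\infty)\,e^{\mu e_\infty/2}\,\Phi(e_\infty,e_0)=1\,.
\]
For a self-dual system it says that $e^{\mu e_0/2}\Phi e^{\mu e_1/2}=he^{\mu Z/2}\sigma(h)^{-1}$, where $h=\Phi(e_0,e_\infty)$. Multiplying this equation by its image under $\sigma$ gives
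\[
e^{-\mu e_0/2}\,e^{\mu\Lambda}\,e^{\mu e_0/2}=he^{\mu Z}h^{-1}\,.
\]
We take logarithms and cancel $\mu$. So the system is special, and Theorem~\ref{thm:main} proves i).

For the rest we use two known results. By Racinet \cite{Rac}, the algebra $\mathcal Z$ defined by the regularised double shuffle relations is a polynomial ring over $\Q$, with $\zeta(2)$ as one of the variables. So adjoining a square root $\mu$ of $-24\zeta(2)$ gives an integral domain $\mathcal Z[\mu]$. By Enriquez and Furusho \cite{EF}, every solution of these relations over a field of characteristic $0$, with $\mu^2=-24\zeta(2)$, is special. (They write words in the opposite order.)

The universal solution therefore satisfies $\tr\Lambda^j=\tr Z^j$ over the fraction field of $\mathcal Z[\mu]$, and so over $\mathcal Z[\mu]$ itself. These equations pass to every solution over every $R$. Lemma~\ref{lem:conj} and Theorem~\ref{thm:main} i) now prove ii). The last claim follows from both parts of Theorem~\ref{thm:main}, with $R=\mathcal Z[\mu]$.
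\end{proof}

\section{Rank of the cyclic insertion identities}\label{sec:rank}

Throughout this section we work over a field $K$ of characteristic $0$.

\subsection{The free parameters}

For $u\in\ff_N$ with $N\geq2$, let $\delta_u$ be the derivation with $\delta_ue_0=[e_0,u]$ and $\delta_ue_1=[e_1,\sigma u]$. It commutes with $\sigma$. Its exponential $\theta$ has the form
\begin{equation}\label{eq:theta}
\theta(e_0)=P^{-1}e_0P\,,\qquad\theta(e_1)=\sigma(P)^{-1}e_1\sigma(P)\,,
\end{equation}
for a group-like series $P=1+u+\cdots$. Indeed, we can take $P=P_1$, where $P_0=1$ and $dP_t/dt=P_t\exp(t\delta_u)(u)$.

The map $u\mapsto\delta_uZ$ from $\ff_N$ to $\ff_{N+1}^\sigma$ is surjective, since an invariant element $[e_0,a]+[e_1,b]$ is the image of $(a+\sigma b)/2$. Its kernel
\[
\fs_N=\{u\in\ff_N:[e_0,u]+[e_1,\sigma u]=0\}
\]
therefore has dimension $s_N$. The map $u\mapsto u-\sigma u$ is injective on $\fs_N$, because an invariant $u\in\fs_N$ commutes with $Z$.

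\begin{proof}[Proof of Theorem~\ref{thm:rank} i)]
By Theorem~\ref{thm:main}, the solutions are the self-dual special systems. We show that the differences in question are exactly the elements $u-\sigma u$ with $u\in\fs_N$.

Let $\psi$ be the weight $N$ part of $\Phi'-\Phi$. It is a Lie polynomial, since both series are group-like, and $\sigma\psi=-\psi$ by self-duality. The series $\Lambda'-\Lambda$ begins with $[\psi,e_1]$. The equation $\tr\Lambda'^{\,j+1}=\tr\Lambda^{j+1}$ then gives $\tr(Z^j[\psi,e_1])=0$ for all $j$. By Lemma~\ref{lem:bracket}, there is $u\in\ff_N$ with $[e_1,\psi]=[Z,u]$, that is,
\[
[e_0,u]+[e_1,u-\psi]=0\,.
\]
Subtracting the image of this equation under $\sigma$ gives $[Z,u-\sigma u-\psi]=0$. Hence $\psi=u-\sigma u$, and $u\in\fs_N$.

Conversely, let $u\in\fs_N$, and take $\theta$ and $P$ as in \eqref{eq:theta}. The series $\Phi'=P\,\theta(\Phi)\,\sigma(P)^{-1}$ is group-like and self-dual, and $\Phi'-\Phi$ begins with $u-\sigma u$. It is special, because $\Lambda'=P\,\theta(\Lambda)P^{-1}$ and $\theta(Z)=Z$.

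Finally, the character formula for the free Lie algebra \cite[Chapter 8]{Reu} gives $\dim\ff_N=2^N/N+O(2^{N/2})$. It also shows that $\sigma$ has trace $O(2^{N/2})$ on $\ff_N$, because $\sigma$ has trace $0$ on $\ff_1$. Hence $s_N=2^N/N-2^N/(N+1)+O(2^{N/2})$.
\end{proof}

By Brown's theorem \cite{Bro}, the algebra $\HH$ of motivic MZV's is a polynomial ring on $\zeta^\mot(2)$ and on $g_N$ generators in each weight $N\geq3$. The table compares the two counts.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccccccccc}
weight $N$&2&3&4&5&6&7&8&9&10&11&12\\\hline
$s_N$&0&1&0&2&0&4&2&8&6&21&20\\
$g_N$&0&1&0&1&0&1&1&1&1&2&2
\end{tabular}
\end{center}
Since $g_N=O(1.33^N)$, the gap grows exponentially, even when all algebraic consequences of cyclic insertion and the shuffle relations are used.

\begin{Rem}\label{rem:muzero}
The same construction shows that Theorem~\ref{thm:main} ii) fails for $\mu=0$. Put $y=[D,[Z,D]]$ and $W=[y,[y,[Z,y]]]\in\ff_{10}^\sigma$. Choose $u\in\ff_9$ with $\delta_uZ=W$, and let $\Phi=P\sigma(P)^{-1}$.

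As $Z$ and $y$ are $\sigma$-invariant, $\tr_\sigma$ is an ordinary trace on the algebra which they generate. So $\tr_\sigma(ZW)=\tr_\sigma([Z,y]\,[y,[Z,y]])=0$. Thus $\delta_u$ kills $\tr_\sigma Z^2=4\tr_\sigma e_0^2$, and
\[
\tr_\sigma(e_0^2\Phi)=\tr_\sigma\theta(e_0^2)=\tfrac14\tr_\sigma Z^2\,.
\]
This is \eqref{eq:trace} with $\mu=0$. However, $\Lambda$ is conjugate to $\theta(Z)=Z+W+\cdots$. Under \eqref{eq:poly}, the element $W$ corresponds to
\[
(x_0-3x_2+3x_4-x_6)\prod_{i=0}^{2}(2x_{2i+1}-x_{2i}-x_{2i+2})\,,
\]
which is not divisible by $x_0-x_6$. By the proof of Lemma~\ref{lem:conj}, the system is not special.
\end{Rem}

\subsection{Closing the gap with the splitting relation}

We first explain how \eqref{eq:split} is contained in the block shuffle identity.

\begin{Lem}[\cite{HS22}]\label{lem:split}
Motivic MZV's satisfy \eqref{eq:split}.
\end{Lem}

\begin{proof}
Let $G=\sum I^\mot_\bl(\ell_1,\dots,\ell_n)X_{\ell_1}\cdots X_{\ell_n}\in\HH\nc{X_1,X_2,\dots}$, summed over the non-trivial block decompositions. Let $f$ be the derivation with $f(X_1)=1$, and $f(X_\ell)=-\sum_{a+b=\ell-1}X_aX_b$ for $\ell\geq2$. Put $\Gamma_1(t)=\exp\sum_{k\geq2}\zeta^\mot(k)(-t)^k/k$. In the case where one factor is a single block of length $1$, Theorem~10 of \cite{HS22} says that $f$ kills $\Gamma_1(X_1)^{-2}\,G\,\Gamma_1(-X_1)^{-2}$. Equivalently,
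\[
f(G)=2\sum_{k\geq1}\zeta^\mot(k+1)\big((-1)^{k+1}X_1^kG+GX_1^k\big)\,.
\]
It remains to see that the coefficient of $X_{\ell_1}\cdots X_{\ell_n}$ in $f(G)$ is twice the left hand side of \eqref{eq:split}.

Let $0w1$ be the word with these block lengths. The left hand side of \eqref{eq:split} is the sum over all ways of doubling one letter of $0w1$. To the coefficient of $f(G)$, add the integrals of the shuffles of $w$ with $0$ and with $1$, which vanish. The terms which replace $00$ by $010$, or $11$ by $101$, then cancel. A maximal run of $\nu$ equal letters is lengthened $\nu-1$ times in $f(G)$ and $\nu+1$ times in the shuffles. If it contains an end letter of $0w1$, it is instead lengthened $\nu$ times in each. The total is always $2\nu$, as required.
\end{proof}

For $u\in\ff_N$ write $u=(\partial_0u)e_0+(\partial_1u)e_1$. For $N\geq2$, the space $\krv_N$ of Alekseev and Torossian \cite{AT} consists of the pairs $(u,v)\in\ff_N^2$ with
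\[
[e_0,u]+[e_1,v]=0\qquad\text{and}\qquad\dv(u,v)\coloneqq\tr(e_0\,\partial_0u+e_1\,\partial_1v)\in K\cdot\tr(Z^N-e_0^N-e_1^N)\,.
\]

\begin{Lem}\label{lem:div}
Let $\Phi$ and $\Phi'$ be solutions which satisfy \eqref{eq:split} and agree in weights $<N$, where $N\geq2$. Then the weight $N$ part of $\Phi'-\Phi$ is $\psi=u-\sigma u$, with $(u,\sigma u)\in\krv_N$.
\end{Lem}

\begin{proof}
We know that $\psi=u-\sigma u$ with $u\in\fs_N$. Since $\fs_2=0$, we may assume $N\geq3$. For a binary word $b$ of length $N+1$, let $C(b)$ be its coefficient in
\[
e_0u+e_1\sigma(u)=ue_0+\sigma(u)e_1\,.
\]
This equation shows that $C$ is invariant under ordinary rotation. Also $\langle\psi,w\rangle=C(0w)-C(1w)$. For a word $b$ of length $N$, put
\[
E(b)=\sum_{i=1}^NC(b_1\cdots b_{i-1}\,b_ib_i\,b_{i+1}\cdots b_N)\,.
\]
This is the sum of the coefficients in $e_0\,\partial_0u+e_1\,\partial_1(\sigma u)$ of the $N$ rotations of $b$. It vanishes on the two constant words, because $u$ is a Lie polynomial. So we must show that $E$ takes a single value on all other words.

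Let $w$ be a non-constant word of length $N-1$, and consider \eqref{eq:split} for the word $0w1$. Its right hand side involves only coefficients of weight $<N$, so it is the same for $\Phi$ and $\Phi'$. Hence its left hand side vanishes for $\psi$. The letters of $w$, the initial $0$ and the final $1$ contribute, in this order,
\[
\big(E(0w)-C(00w)-E(1w)+C(11w)\big)+\big(C(00w)-C(10w)\big)+\big(C(10w)-C(11w)\big)\,.
\]
Therefore $E(0w)=E(1w)$. By rotation, $E$ agrees on any two non-constant words which differ in one letter. For $N\geq3$ the $N$-cube stays connected when two vertices are removed, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank} ii)]
Call a series \emph{motivic} if it is the image of the generating series of motivic MZV's under a ring homomorphism $\HH\to K$ with $\zeta^\mot(2)\mapsto-\mu^2/24$. By Theorem~\ref{thm:HS} and Lemma~\ref{lem:split}, motivic series are solutions which satisfy \eqref{eq:split}.

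Let $\Phi$ be any solution which satisfies \eqref{eq:split}. We show by induction on $N\leq N_0$ that it agrees with a motivic series in weights $\leq N$. This is clear for $N=1$. Suppose that it agrees with a motivic series $\Phi_0$ in weights $<N$. By Lemma~\ref{lem:div}, the weight $N$ part of $\Phi-\Phi_0$ lies in
\[
V_N=\{u-\sigma u:(u,\sigma u)\in\krv_N\}\,,
\]
and $\dim V_N\leq g_N$ by hypothesis. For $N=2$ this space is zero. For $N\geq3$, change the values of the $g_N$ polynomial generators of $\HH$ of weight $N$. This leaves $\Phi_0$ unchanged in lower weights. It changes the weight $N$ part linearly, and injectively because the generators are linear combinations of motivic MZV's. By Lemma~\ref{lem:div} these changes lie in $V_N$, so they fill $V_N$. One of them makes $\Phi_0$ agree with $\Phi$ in weight $N$.
\end{proof}

\begin{Rem}\label{rem:noblock}
Since $s_5=2$ and $\dim\krv_5=1$, Lemma~\ref{lem:div} shows that some self-dual special system violates \eqref{eq:split}. So the block shuffle identity does not hold in the generality of Theorem~\ref{thm:main}.
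\end{Rem}

\subsection{Outlook}

Two questions are not settled here. We do not prove that the double shuffle relations alone imply cyclic insertion; by Corollary~\ref{cor:dmr}, this is equivalent to the open problem of deriving duality from them. And beyond weight $29$, our proof that the shuffle, cyclic insertion and splitting relations have only motivic solutions with $\mu\neq0$ depends on the conjecture that $\dim\krv_N=g_N$.

\end{document}
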